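# Uniqueness of dual decompositions of 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Heegaard decomposition of a closed smooth 4-manifold $N$ writes it as a union of two 2-handlebodies. Quinn determined which 2-complexes occur as spines of the pieces, using a move called ambient 2-deformation. We show that the spines determine the decomposition itself up to such moves. Main results: (1.1) One piece can be ambiently 2-deformed onto another if and only if their spines are related by a 2-deformation over $N$. (1.3) If $Wh_2(\pi_1N)=0$, decompositions with the same dual spines are related by moves that preserve both spines at once. For general $\pi_1N$ this holds after stabilization. (1.4) Without stabilization it fails: $S^1\times RP^3$ has infinitely many inequivalent decompositions with the same dual spines.

## 1. Results

A *Heegaard* (or *dual*) *decomposition* of a 4-manifold is a splitting $N=M\cup W$ along a common boundary, together with handle structures on $M$ and $W$ having no handles of index above 2. The deformation theorem of Quinn [Q1, 1.2] changes such a decomposition so that the spine of $M$ becomes, up to 2-deformation, any 2-complex with the right chain complex. It controls the spine of the result, but does not say which of the many decompositions with that spine can be reached.

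We show that all of them can be reached, so that the conclusion holds up to isotopy of the decomposition. We then treat the finer question of uniqueness when both spines are held fixed. Here an obstruction appears that the spines do not see.

This section gives the statements, followed by definitions. Section 2 collects background and questions. Section 3 describes decompositions by systems of disks in a 3-manifold, and §4 classifies these systems. The one-sided theorem is proved in §5, the two-sided theorem in §6, and the counterexample is constructed in §7.

Throughout, $N$ is a closed connected smooth 4-manifold and $\pi=\pi_1N$. Chains are cellular, with $Z\pi$ coefficients unless others are named. We write $K,L$ for the spines of $M,W$, and $K',L'$ for those of a second decomposition $N=M'\cup W'$.

**1.1 Theorem (One-sided deformation).** *There is an ambient 2-deformation of $M$ taking $M\cup W$ to $M'\cup W'$ if and only if there is a 2-deformation $K\to K'$ over $N$.*

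**1.2 Corollary (Chains determine the decomposition).** *The decomposition $M\cup W$ can be taken to $M'\cup W'$ by an ambient 2-deformation of $W$ followed by one of $M$ if and only if there is a simple chain equivalence $C_*M'\to C_*M$ that commutes up to chain homotopy with the inclusions in $C_*N$.*

*Proof.* Necessity is explained in 2.1. Given the chain equivalence, Quinn's theorem [Q1, 1.2, and Refinement (1) of 3.2] provides an ambient 2-deformation of $W$ to some $M''\cup W''$, and a 2-deformation over $N$ from $K'$ to the spine of $M''$. Now apply 1.1. ∎

**1.3 Theorem (Two-sided deformation).** *Decompositions related by a two-sided deformation have the same dual spines. Conversely, suppose two decompositions of $N$ have the same dual spines.*

1. *If $Wh_2(\pi)=0$, they are related by a two-sided deformation.*
2. *For any $\pi$, they are so related after connected sum with sufficiently many copies of the decomposition $S^4=(S^1\times D^3)\cup(S^2\times D^2)$.*

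This is the uniqueness statement that goes with the existence criterion for dual spines in [Q1, 1.4]. The hypothesis in (1) cannot be dropped.

**1.4 Theorem (Counterexample).** *There are infinitely many Heegaard decompositions of $S^1\times RP^3$ with the same dual spines, no two of which are related by a two-sided deformation.*

**1.5 Corollary (Acyclic splittings of $S^4$).** *Taking spines gives a bijection from two-sided deformation classes of Heegaard decompositions of $S^4$ with acyclic pieces to pairs of 2-deformation classes of finite acyclic 2-complexes.*

*Proof.* Surjectivity is Huck's theorem; see [Q1, 1.5]. For injectivity, note that any 2-deformation $\theta\colon K\to K'$ can be made one over $S^4$. Its dual $\theta^!$ is the identity on $H_0$, and there is no other homology. So $\theta^!$ is chain homotopic to the map induced by any 2-deformation $L'\to L$. Since $Wh_2(1)=0$, Theorem 1.3 applies. ∎

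### 1.6 Definition (isotopy, 2-deformation)

Two decompositions are *isotopic* if they differ by ambient isotopy and by handle moves inside $M$ and $W$ that use only handles of index $\le 2$. We always arrange one 0-handle on each side, so that the spines are presentation complexes.

A *2-deformation* of presentations is a sequence of the following moves.

- An *expansion* adds a generator $z$ and a relator $zw^{-1}$, with $w$ a word in the old generators. A *collapse* is the inverse.
- A *relator move* conjugates, inverts or permutes relators, or multiplies one relator on the right by a conjugate of another or of its inverse.

Collapsing maximal trees identifies this with the notion for CW complexes in [Q1, 1.7]; see [HMS, Ch. I]. A 2-deformation determines a homotopy equivalence. It is *over $N$* if it comes with a homotopy making it commute with the maps to $N$. The *matrix* of a sequence of relator moves is the change of basis it makes in $C_2$.

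### 1.7 Definition (ambient deformations)

Regard $N$ as built on $M$ by the duals of the handles of $W$, with all 2-handles attached at one level. Let $A_0$ be a 2-handle of $M$, and let $B$ be dual to a 2-handle $B^*$ of $W$. Take two bands from $A_0$ to $B$ with the same ends. Sliding $A_0$ over $B$ along one band or the other, with the same sign, gives handles $A$ and $A'$, and so two Heegaard decompositions. Passing from the first to the second is a *double slide*. The cores of the bands form its *loop* $\gamma$.

The double slide is *$M$-trivial* if $\gamma$ is nullhomotopic in $M-A$, and *$W$-trivial* if $\gamma$ is nullhomotopic in $W-B^*$. A slide is undone by an opposite slide along a parallel band, so $M$-trivial double slides are the homotopically trivial moves of [Q1, 1.8]. Seen from $W$, a double slide is a double slide of $B^*$.

An *ambient 2-deformation of $M$* is a sequence of isotopies and $M$-trivial double slides, and likewise for $W$. A *two-sided deformation* is a sequence of isotopies and double slides that are both $M$-trivial and $W$-trivial.

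### 1.8 Definition (same dual spines)

A 2-deformation $\theta\colon K\to K'$ over $N$ induces an equivalence of mapping cones $C_*(N,M)\to C_*(N,M')$. Since $C_*W=C^{4-*}(N,M)$, its dual is an equivalence
$$\theta^!\colon C_*L'\to C_*L.$$
The decompositions have the *same dual spines* if, for some $\theta$, the map $\theta^!$ is chain homotopic to one induced by a 2-deformation $L'\to L$ lifted to the $\pi$-covers. An isotopy gives such a pair of 2-deformations, by naturality of duality.

### 1.9 Definition ($Wh_2$)

Let $x_{jk}(\lambda)$ be the generators of the Steinberg group $St(Z\pi)$. Let $\Omega$ be the subgroup generated by the elements
$$w_{jk}(u)=x_{jk}(u)\,x_{kj}(-u^{-1})\,x_{jk}(u),\qquad u\in\pm\pi.$$
Then $Wh_2(\pi)=K_2(Z\pi)/(K_2(Z\pi)\cap\Omega)$; see [HW].

## 2. Facts and questions

### 2.1 Facts

• *Effect of a double slide.* The relator of $A$ is multiplied by a conjugate of the commutator of $\gamma$ with the attaching circle of $B$. The relator of $B^*$ is multiplied by a conjugate of the commutator of $\gamma$ with a meridian of $A$. If $\gamma$ is trivial in $\pi$, the based complex $C_*N$ and its subcomplex $C_*M$ do not change.

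If the slide is $M$-trivial, then $\gamma$ is a product of conjugates of the other relators of $K$. So $K$ changes by relator moves with identity matrix. The nullhomotopy of $\gamma$ moves one band to the other and makes this a 2-deformation over $N$. Its homotopy lies in the 2-skeleton, so its dual is the identity matrix. If the slide is also $W$-trivial, that matrix is induced by relator moves on $L$. This proves necessity in 1.1, 1.2 and 1.3.

• *Earlier work.* The realization results of Huck and Quinn [Q1], and of Lickorish [L] for fundamental groups, concern existence. Quinn's sequel [Q2] extends realization to larger coefficient groups and uses the resulting chain complexes as obstructions. These are invariants of the spines, whereas 1.4 distinguishes decompositions whose spines agree. The use of torsion in §7 is in the spirit of the questions in [Q2, §4.6].

The closest uniqueness result we know is Habiro's Main Lemma [H, Theorem 2.1]. It replaces a sequence of handle slides with identity matrix over $Z$ by algebraically cancelling pairs of slides. It imposes no homotopy condition on the bands and involves no partition of the handles. Our use of matrix relations in §6 follows Habiro and Hatcher–Wagoner [HW].

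• *Vanishing of $Wh_2$.* The group is zero when $\pi$ is trivial, free or free abelian [HW]. It is also zero for torsion-free groups satisfying the $K$-theoretic Farrell–Jones conjecture, such as torsion-free hyperbolic groups [BLR].

### 2.2 Cautions

• *The moves are needed.* The double of a Mazur manifold is a decomposition of $S^4$ whose spines 2-deform to points. By 1.5 it has a two-sided deformation to a union of two balls. So these deformations can change the diffeomorphism types of the pieces.

• *Scope.* We treat only closed manifolds. Also, we do not claim that uniqueness fails for every $N$ with $Wh_2(\pi)\neq0$.

### 2.3 Questions

• *The obstruction.* Are the two-sided classes with given dual spines parametrized by a natural quotient of $Wh_2(\pi)$? Section 6 leaves only an element of this group unaccounted for, and §7 detects infinitely many such elements in one example.

## 3. Disk systems

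### 3.1 Reference decompositions

A *reference* $\mathcal H$ is a handle decomposition of $N$ with one 0-handle and one 4-handle. Let $X_1\subset X_2$ be its 1- and 2-skeleta, and let $V$ be the union of the 3- and 4-handles. Denote the 2-handles by $B_j$, $j\in J$, and their belt circles by $\Lambda_j\subset\partial V$. Put
$$E=\partial X_1\cap\partial V,\qquad P=\pi_1X_1,\qquad Q=\pi_1V.$$

Choose a basepoint in $E$, and a whisker in $E$ to each boundary torus. The $j$th torus carries a curve $\lambda_j$ parallel to the attaching circle and a curve $\mu_j$ parallel to $\Lambda_j$. Let $r_j\in P$ be the class of $\lambda_j$, and $s_j\in Q$ the class of $\mu_j$.

The group $\pi_1E$ maps onto both $P$ and $Q$. The $\mu_j$ are trivial in $P$, and they normally generate the kernel of $Q\to\pi$. Hence

$$\pi_1E\to P\times_\pi Q\quad\text{is onto.}\tag{3.1}$$

By Whitehead's theorem [W], $\pi_2(X_2,X_1)$ is the free crossed $P$-module on the $B_j$. It is generated by letters ${}^wB_j$, $w\in P$, with $\partial({}^wB_j)=wr_jw^{-1}$, subject to the relations $aba^{-1}={}^{\partial a}b$. By the Hurewicz theorem, an element is determined by its boundary and its cellular 2-chain.

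### 3.2 The decomposition of a disk system

A *disk system* is a finite family $\Delta=(\Delta_i)$ of disjoint oriented disks in $\partial V$ with boundaries in $E$. Each disk has a whisker in $E$ from the basepoint to its boundary, otherwise missing the disks.

Create a cancelling 2,3-handle pair along each disk. Let $M(\Delta)$ be the union of $X_1$ and the new 2-handles, whose cores are the disks pushed into $V$. The complement $W(\Delta)$ is obtained from the dual 2-handlebody $N-X_1$ by adding the $\partial\Delta_i$ as dotted circles. This gives a Heegaard decomposition $D(\Delta)$. Its isotopy class is unchanged by isotopies of $\Delta$ that keep $\partial\Delta$ in $E$.

The 1-skeleton of $W(\Delta)$ has fundamental group
$$G=\pi_1(\partial V-\partial\Delta)=Q*\langle t_i\rangle,$$
where $t_i$ is the meridian of $\partial\Delta_i$ and $Q=\pi_1(\partial V-\Delta)$. The *words* of the system are
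$$c_i=[\Delta_i]\in\pi_2(X_2,X_1),\qquad m_j=[\mu_j]\in G.$$
The spine of $M(\Delta)$ is $\langle P\mid\partial c_i\rangle$, mapped to $N$ by the $c_i$. The spine of $W(\Delta)$ is $\langle G\mid m_j\rangle$.

Put $T=\ker(G\to Q)$ and $R=\ker(G\to\pi)$. The group $T$ is free on the letters
$$t_{i,v}=v^{-1}t_i^{\,w_1(v)}v,\qquad v\in Q,$$
where $w_1$ is the orientation character. So $T/[T,R]$ is the free $Z\pi$-module on the $t_i$. Since $R$ is a split extension of $\ker(Q\to\pi)$ by $T$, we have
$$T\cap[R,R]=[T,R].$$
Elements of $G$, or tuples of them, are *congruent* if they agree modulo $[T,R]$.

A triple $(\mathcal H,c,m)$ is *admissible* if every $m_js_j^{-1}$ lies in $T$ and the following holds for all $i,j$ and $g\in\pi$. The exponent sum in $c_i$ of the letters ${}^wB_j$ with $w\mapsto g$ equals the exponent sum in $m_js_j^{-1}$ of the letters $t_{i,v}$ with $v\mapsto g$. For fixed $\mathcal H$ and $c$, the admissible $m$ form a single congruence class.

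**3.3 Lemma (Common reference).** *Any two Heegaard decompositions of $N$ are isotopic to $D(\Delta)$ and $D(\Delta')$ for disk systems over the same reference.*

*Proof.* A Heegaard decomposition gives a reference. Take for $\Delta$ a parallel copy of the core of each 2-handle of $M$. Then $M(\Delta)$ is isotopic to $M$, and $W(\Delta)$ is $W$ with cancelling 1,2-pairs added. This is the subdivision trick of [Q1, §7].

By Cerf theory ([K], see also [GK]), any two references become related by isotopies and handle slides after births of cancelling 1,2- and 2,3-pairs. A disk system can be carried through each of these moves.

Slides of 1-handles are handle moves in $M(\Delta)$. Slides of 2- and 3-handles and births of 2,3-pairs, performed dually in $N-X_1$ and away from $\partial\Delta$, are handle moves in $W(\Delta)$. A 1,2-birth can be made away from $\Delta$, and we then add a disk parallel to the core of the new 2-handle. This adds one cancelling pair to $M(\Delta)$ and one to $W(\Delta)$. ∎

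We call this last operation a *birth with its disk*. Note also that carrying a system through 2-handle slides does not change $X_1$, $X_2$ or the classes $c_i$.

**3.4 Lemma (Moves).** *Each of the following changes of the words is produced by an isotopy of $D(\Delta)$.*

(a) *Add a generator $t$ to $G$ and a relator $t$ to $m$. The accompanying change in $(\mathcal H,c)$ is independent of $m$.*

(b) *Apply a relator move to $m$. Here $c$ is unchanged, and the new reference depends only on the move with its conjugator reduced to $Q$.*

(c) *Fix $k$, and $\tau\in T$ not involving $t_k$. Substitute $t_k\tau$ (or $\tau t_k$) for $t_k$ in $m$, and replace $c_i$ by $c_ip_i$ for $i\ne k$. Here $p_i$ may be any word in the letters ${}^wc_k$ whose exponent sums, over each $g\in\pi$, match those of the $t_{i,v}$ in $\tau$.*

(d) *Let $y\in Q$ be the generator dual to a 3-handle with attaching sphere $S_y$. Substitute $t_ky$ for $y$ in $m$, and multiply $c_k$ by $[S_y]^{\pm1}$, with a sign independent of $m$.*

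(e) *Conjugate or invert $c_k$, with a corresponding conjugation or inversion of $t_k$.*

*In (c), (d) and (e) the reference is unchanged.*

*Proof.* For (a), make a birth with its disk inside a small ball. For (e), change the whisker or orientation of $\Delta_k$.

For (b), fix a band in $E$, or a new whisker, with the required class in $Q$. Pushing fingers of $\Delta$ across it changes its class in $G$ by any desired element of $T$, and does not change the words. Then slide the dual 2-handle along the band, or use the new whisker. Inversions and permutations are relabellings.

For (c), take a parallel copy of $\Delta_k$ for each letter of $\tau$, stacked on one side of $\Delta_k$ in the order of the letters. Join the copy belonging to $t_{i,v}^{\pm1}$ to $\Delta_i$ by a band in $E-\Delta$ of class $(w,v)$. Such bands exist by (3.1), since a path can be pushed off the disks across their boundaries. The order of attachment along $\partial\Delta_i$ can be chosen freely. After inserting cancelling pairs in $\tau$ and the $p_i$, we can therefore produce the given $p_i$. This operation consists of 2-handle slides in $M(\Delta)$ and slides of dotted circles in $W(\Delta)$ [GS, §5.4]. A curve that crossed $\Delta_k$ now also crosses the stack, which gives the substitution.

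For (d), isotope the 3-handle spheres off the disks and their whiskers. Tube $\Delta_k$ to a parallel copy of $S_y$ along an arc missing the spheres and disks. The pushed-in disk moves by an isotopy across the 3-handle, and $W(\Delta)$ changes by a 1-handle slide. A curve crossing $S_y$ now also crosses $\Delta_k$. ∎

## 4. The lasso lemma

The purpose of this section is to show that the words of a disk system contain everything that two-sided deformation preserves.

**4.1 Lemma (Lassos).** *Fix a reference $\mathcal H$.*

1. *The triples of disk systems are exactly the admissible triples.*
2. *Systems with the same $c$ and $m$ give decompositions related by a two-sided deformation.*
3. *Systems with the same $c$ give decompositions related by an ambient 2-deformation of $M$, passing through systems with that same $c$.*

*Proof.*

*Normal form.* Clear $\Delta$ off the whisker of each $B_j$ by pushing fingers along the whisker and across $\Lambda_j$. Arrange that $\Delta$ meets the solid tori around the $\Lambda_j$ in meridian disks. In $\Delta_i$ choose disjoint arcs from the end of its whisker to these meridian disks. Shrink $\Delta_i$ to a neighborhood of the arcs and meridian disks, and pull it back along its whisker.

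Now $\Delta_i$ is a small disk near the basepoint with *lassos* attached. Each lasso is a band in $E$ that ends, at a point of $\mu_j$, on a meridian disk of some $\Lambda_j$. Its *sign* is the orientation of that meridian disk. Follow the band, go back along $\mu_j$ to the whisker, and return to the basepoint. The class $(w,v)\in P\times_\pi Q$ of this loop is the *label* of the lasso.

The lassos of $\Delta_i$ are ordered along the small disk, and the lassos on $\Lambda_j$ are ordered along $\mu_j$. Orient $\mu_j$ so that a lasso running along the whisker has the same sign in both formulas below. Reading in the two orders gives

$$c_i=\prod({}^wB_j)^{\pm1},\qquad m_j=\Big(\prod t_{i,v}^{\pm1}\Big)s_j.\tag{4.1}$$

In particular the triple is admissible.

*Patterns.* A *pattern* is a finite set of lassos given abstractly, by their indices $i,j$, signs, labels and two orders. Every pattern is realized, by (3.1) and general position for the cores of the bands. Half twists adjust the signs.

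Given an admissible triple, write $c_i$ and $m_js_j^{-1}$ as words. Insert cancelling pairs until the numbers of letters with each $i,j$, sign and $g$ agree on the two sides. Matching the letters gives a pattern, and this proves (1).

Two realizations of a pattern may be given the same small disks and meridian disks. We then exchange the bands one at a time. Adding a lasso to $\Delta_i$ slides the corresponding 2-handle over $B_j$, so exchanging a band is a double slide. Its loop is trivial in $P$ because the labels $w$ agree. The loop can be pushed off the remaining disks, so its class in $G$ lies in $Q$. There it is trivial because the labels $v$ agree. Hence a pattern determines a two-sided class.

*Two moves on patterns.* The following do not change this class.

- **Cancellation.** Insert or delete two lassos with equal $i,j$ and label and opposite signs, adjacent in both orders.
- **Exchange.** Replace lassos $\ell_1,\ell_2$, adjacent on $\Delta_i$, by $\ell_2',\ell_1$. Here $\ell_2'$ is $\ell_2$ with $w$ multiplied on the left by $\partial\ell_1$, the boundary of the letter of $\ell_1$. The labels $v$ and the orders on the $\Lambda_j$ are unchanged.

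For cancellation, realize the second lasso as a parallel copy of the first, on either side. Together they form a finger of $\Delta_i$ pushed across $\Lambda_j$, which can be withdrawn. Exchange is a new choice of arcs in the same disk: the arc of $\ell_2$ first goes around the meridian disk of $\ell_1$. That detour is a conjugate of some $\lambda_j^{\pm1}$ and is trivial in $Q$.

*The matching does not matter.* Call the label $v$ of a lasso, together with its place on $\Lambda_j$, its *slot*. Let $\Pi$ be a pair of lassos adjacent on $\Delta_i$, with the same $j$ and $w$, opposite signs, and arbitrary slots. Since $\partial\Pi=1$, exchanges move $\Pi$ anywhere along $\Delta_i$ without changing any label. If we insert a cancelling pair $\ell\ell^{-1}$ next to $\Pi$, we obtain
$$\Pi\ \sim\ \ell\,\ell^{-1}\Pi\ \sim\ \ell\,\Pi\,\ell^{-1}\ \sim\ ({}^{\partial\ell}\Pi)\,\ell\,\ell^{-1}\ \sim\ {}^{\partial\ell}\Pi.$$
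The elements $\partial\ell$ generate $\ker(P\to\pi)$. So the label $w$ of $\Pi$ can be replaced by any other with the same image in $\pi$.

Now take two lassos $(w_1,\sigma_1)$ and $(w_2,\sigma_2)$ with the same $i,j$, sign and image in $\pi$, where $\sigma_1,\sigma_2$ are their slots. Directly after the first, insert a cancelling pair to obtain
$$(w_1,\sigma_1)\,(w_1,\sigma')^{-1}(w_1,\sigma'').$$
Choose the slots $\sigma',\sigma''$ directly after $\sigma_2$, with the same $v$ as $\sigma_2$. The first two lassos displayed form a pair $\Pi$. Move it to just before $(w_2,\sigma_2)$ and change its label to $w_2$. Then cancel $(w_2,\sigma')^{-1}(w_2,\sigma_2)$.

The net effect is to swap the two slots. So the class of a pattern depends only on the unreduced words in (4.1), and not on how their letters are matched.

*Proof of (2).* Suppose first that two patterns have the same words after free reduction. Two words with the same reduction can be made identical by inserting cancelling pairs. Do this for the words $m_j$, placing the new pairs anywhere on the disks. Next do it for the words $c_i$. This time put the new pairs at the ends of the $\Lambda_j$, in a fixed order, using a fixed $v$ over each $g\in\pi$.

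The two patterns have equal numbers of lassos with each $i,j$, sign and $g$, both before and after this second step. So the words $m_j$ remain identical, and by the previous paragraph the patterns have the same class.

Thus the class depends only on $m$ and on the words for the $c_i$ as elements of a free group. Exchange realizes the crossed module relations while fixing $m$. This proves (2).

*Proof of (3).* Replace one lasso by another with the same $i,j$, sign, $w$ and place on $\Delta_i$, but any slot. Extend the two bands to a common end on a thinner copy of $B_j$. The replacement is then a double slide whose loop is trivial in $P$, so it is $M$-trivial. Slots can therefore be changed at will. Cancellation and exchange now connect any two words for $c_i$. ∎

## 5. Alignment, and proof of the one-sided theorem

To use 4.1 we must arrange that the words $c$ agree. For later use we also keep track of the dual chain map.

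**5.1 Lemma.** *A 2-deformation from $\langle x\mid r\rangle$ to $\langle\bar x\mid r'\rangle$, on disjoint alphabets, is homotopic to one consisting of expansions, then relator moves*
$$K_1=\langle x,\bar x,z\mid r,\ \bar x\,a(x)^{-1},\ z\rangle\ \longrightarrow\ K_1'=\langle x,\bar x,z\mid r',\ a'(\bar x)\,x^{-1},\ z\,b(\bar x)\rangle,$$
*then collapses. The notation indicates one relator for each of the letters $\bar x$, $z$ or $x$.*

*Proof.* Renaming generators is a 2-deformation homotopic to the identity. So we may assume that each expansion uses a fresh letter and that no letter $x$ survives. Perform all expansions first and postpone all collapses.

The new relators express each new letter in terms of earlier ones. Relator moves turn them into expressions in the $x$ alone. The same applies at the other end, with $\bar x$. Finally, take the relator of each auxiliary letter $z$ in $K_1$ as a new basis element in place of $z$. Use the relators $a'(\bar x)x^{-1}$ to remove the letters $x$ that this introduces in $K_1'$. ∎

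**5.2 Proposition (Alignment).** *Let $\theta\colon K\to K'$ be a 2-deformation over $N$. Then the two decompositions are isotopic to $D(\Delta)$ and $D(\Delta')$, over the same reference and with the same $c$, in such a way that $\theta^!$ becomes the identity matrix.*

*Proof.* By 3.3 we may start with systems $\Delta,\Delta'$ over one reference $\mathcal H$, with 1-handles $x$. Inner automorphisms are 2-deformations freely homotopic to the identity, and $\pi_1K'\to\pi$ is onto. So we may assume that the homotopy of $\theta$ fixes the basepoint. Write $K'$ in a second alphabet $\bar x$, and put $\theta$ in the form 5.1.

*Doubling the 1-handles.* Split each 1-handle lengthwise into parallel 1-handles $x,\bar x$ with a 2-handle between them. Let the old 2-handles run over $x$. Add an isolated cancelling 1,2-pair for each letter $z$. The result $\mathcal H^+$, with skeleta $X_1^+\subset X_2^+$, comes from $\mathcal H$ by births.

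Now slide the old 2-handles across the new ones so that they run over $\bar x$ instead. This gives a reference $\overline{\mathcal H}{}^+$ with the same skeleta, which comes by births from an isotopic copy $\overline{\mathcal H}$ of $\mathcal H$. Move $\Delta'$ to $\overline{\mathcal H}$ by that isotopy. Then $K$ maps to $X_2^+$ using the 1-handles $x$, and $K'$ maps using the $\bar x$.

*The trace.* Form a complex $\Theta$ from $K_1$ by attaching, for each relator move, a 2-cell for the new relator and a 3-cell for the move. It deformation retracts to every stage. After inserting trivial moves, we may assume that $K$ and $K'$ meet only in the vertex of $\Theta$.

The homotopy of $\theta$ gives an extension $F\colon\Theta\to N$ of the maps on $K$ and $K'$. Each $z$ is nullhomotopic in $N$. So, keeping $K$ and $K'$ fixed, we may make $F$ cellular with each $z$ going to its 1-handle. Every 2-cell of $\Theta$ then has a class in $\pi_2(X_2^+,X_1^+)$. The equivalence of mapping cones defined by $\theta$ is determined by the chain map of $F$.

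*Expansions.* Consider a relator of $K_1$ belonging to a new letter $\bar x$ or $z$. Let $e$ be the 2-handle born with that letter. The class of the relator differs from $e$ by an element whose boundary is a word in the $x$. Such an element comes from $\pi_2(X_2,X_1)$, because $X_2\to X_2^+$ is a homotopy equivalence.

Slide $e$ over the old 2-handles until it has the class of the relator. It still passes once over its own 1-handle, so this is another way to perform the birth. Make all these births with their disks, and carry the resulting system back through the slides to $\mathcal H^+$. We obtain an isotopic decomposition whose words $c$ are the classes of the cells of $K_1$.

The same construction over $\overline{\mathcal H}$ realizes $K_1'$. Carry that system to $\mathcal H^+$ as well.

*Relator moves.* Perform the moves from $K_1$ to $K_1'$ on the first system, using 3.4(c,e). After each move, the class of the altered disk differs from that of the new cell of $\Theta$ by the boundary of a 3-chain of $\mathcal H^+$. This chain is the image under $F$ of the 3-cell of the move. Remove the difference by tubing with 3-handle spheres as that chain prescribes, using 3.4(d,e).

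At the end the two systems have the same $c$. Each tubing moves a 2-cell of the spine once across the chosen 3-handle. All the other steps move the spine within $X_2^+$. So the isotopies we have made induce the same equivalence of cones as $F$. Thus $\theta$ has been replaced by the identification of two spines with equal words, through a homotopy in $X_2^+$.

*The dual.* The complex $C_*(N,M(\Delta))$ has as basis the 2-, 3- and 4-handles of the reference, together with one 3-handle for each disk. It is the mapping cone of the cellular map from the spine to $N$, modulo the acyclic cone on the 1-skeleton. The 3-handle of a disk is the cone on the corresponding 2-cell. A homotopy within the 2-skeleton, fixed on the 1-skeleton, contributes zero on chains. So the identification induces the identity matrix, and so does its dual. ∎

*Proof of Theorem 1.1.* Apply 5.2, and then 4.1(3). ∎

## 6. Proof of the two-sided theorem

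By 4.1 an admissible triple determines a two-sided class. A *pair* will mean two admissible triples with the same $\mathcal H$ and $c$. It is *good* if the two classes are equal. By 3.4, the following operations take pairs to pairs without changing either class.

(i) Add a generator $t$ and relator $t$ to both tuples.

(ii) Apply a relator move to both tuples. The two conjugators may differ by an element of $T$.

(iii) Substitute $t_k\tau$ for $t_k$ in one tuple and $t_k\tau'$ in the other, where $\tau,\tau'\in T$ are congruent and do not involve $t_k$. Multiplication on the left is also allowed.

(iv) Substitute $t_ky$ for $y$ in both tuples.

In (iii) the same words $p_i$ serve for both tuples. In particular, a substitution with $\tau\in[T,R]$ may be made in one tuple alone.

By 5.2, decompositions with the same dual spines give a pair $(m,m')$ such that some 2-deformation $\langle G\mid m\rangle\to\langle G\mid m'\rangle$ induces a map chain homotopic to the identity matrix. We first simplify this deformation, and then show that the pair is good.

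**6.1 Lemma.** *Operations (i)–(iv) change such a pair to one in which $m'$ comes from $m$ by relator moves with identity matrix.*

*Proof.* Let $q$ run over the basis $y,t$ of $G$. Let $C_*$ be the common chain complex of the two presentations. Composing with an inner automorphism, we may assume that the deformation is based and commutes with the maps to $\pi$.

The degree 0 part of the chain homotopy is a 1-cycle, so it is the vector of Fox derivatives of some $\rho\in R$. Conjugation by $\rho$ differs from the identity by a chain homotopy consisting of just this degree 0 term, up to sign. After another inner automorphism we may therefore assume that the degree 0 part vanishes.

Write $m'$ in letters $\bar q$ and apply 5.1, obtaining presentations $L_1$ and $L_1'$. The relator moves identify their chain complexes, and this complex contains two copies of $C_*$. Denote a 2-cell by its relator. The chain homotopy becomes a map $h\colon C_1\to C_2L_1$ with

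$$\partial h(q)=\bar q-q,\qquad m_j'-m_j=h(\partial m_j).\tag{6.1}$$

Put $u_q=\bar q\,q^{-1}$. This is trivial in $\pi$, as is each $z$.

Compare the $\bar q$- and $z$-coordinates of boundaries. This shows that $h(q)$ is the cell $\bar q\,a^{-1}$ plus a combination of the $m_j$. Multiply that relator by conjugates of the $m_j^{\pm1}$ so that its cell becomes $h(q)$. It now has the form $u_q\kappa_q$, with $\kappa_q\in R$.

The Fox vector of $\kappa_q$ is zero, so $\kappa_q\in[R,R]$. The $m_j$ normally generate $R$ modulo $T$. Multiplying further by commutators of their consequences, which does not change the cell, we arrange that $\kappa_q\in T\cap[R,R]=[T,R]$.

Treat the relators of $L_1'$ in the same way, using the $m_j'$. We obtain the tuples
$$L_1=\big(m(q),\ u_q\kappa_q(q),\ z\big),\qquad L_1'=\big(m'(\bar q),\ \kappa_q'(\bar q)\,u_q,\ z\,\kappa_z(\bar q)\big).$$
All the $\kappa$'s lie in $[T,R]$. The cell indexed by $q$ is $h(q)$ in both tuples, and the cells indexed by $z$ also agree.

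Now operate on the original pair, as follows.

1. Use (i) to add generators and relators $u_q$ and $z$.
2. Use (iii) on the second tuple alone, making it $(m'(q),\kappa'_q(q)u_q,z\kappa_z(q))$.
3. Use (iii) and (iv) to substitute $u_qq$ for $q$ in both. The tuples become $(m(\bar q),u_q,z)$ and $L_1'$.
4. Let $\sigma_0$ be relator moves that return each $m_j(\bar q)$ to $m_j(q)$ by multiplying by conjugates of the $u_q^{\pm1}$. Apply $\sigma_0$ to both tuples.
5. Use (iii) on the first tuple alone, making it $L_1$.

The pair is now $(L_1,\sigma_0L_1')$, and its members are related by relator moves. The moves $\sigma_0$ subtract from the $j$th cell the sum over $q$ of $\partial m_j/\partial q$ times the cell indexed by $q$. On $L_1'$ they therefore take $m_j'$ to $m_j'-h(\partial m_j)$, which is $m_j$ by (6.1). So the total matrix is the identity. ∎

**6.2 Lemma.** *Suppose that in a pair $m'=\sigma m$, where $\sigma$ is a sequence of relator moves with identity matrix. If $Wh_2(\pi)=0$, the pair is good.*

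*Proof.* We may first enlarge the index set $J$ by (i) as much as will be needed, with $\sigma$ fixing the new relators.

*Moving the relators into $T$.* Add a further generator and relator $u_j$ for each $j\in J$. By (iii), replace $u_j$ by $u_js_jm_j^{-1}$ in the first tuple and by $u_js_jm_j'^{-1}$ in the second. By (ii), turn these relators into $z_j=u_js_j$ in both. Then replace $m_j$ and $m_j'$ by
$$n_j=m_jz_j^{-1},\qquad n_j'=m_j'z_j^{-1}.$$
These lie in $T$, which now denotes the enlarged kernel.

The $z_j$ can replace the $u_j$ in a basis of $G$. Let $U$ be their normal closure. Then $R=TU$, and

$$U\cap[T,R]=[T,U].\tag{6.2}$$

To see (6.2), note that $U/[T,U]\to Q$ is a crossed module generated by the $z_j$. It is thus a quotient of the free crossed module of the presentation $\langle Q\mid s_j\rangle$ of $\pi$. Lift an element of $U\cap[T,R]$ to the free crossed module. The lift has trivial boundary. Its cellular chain consists of the Fox derivatives with respect to the $z_j$, and these vanish. So the lift is trivial, as in 3.1.

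*An equivalence relation.* For congruent tuples $\nu,\nu'\in T^J$, write $\nu\approx\nu'$ if every pair with tuples $(\nu,z)$ and $(\nu',z)$ is good, whatever its $\mathcal H$ and $c$. We must show that $n\approx n'$. Operation (ii) gives three properties.

- Relator moves on $T^J$ preserve $\approx$. To check this, apply the inverse move to both tuples.
- Changing a conjugator by an element of $T$ does not change the class of the result. Indeed, the two inverse moves make the tuples equal.
- Multiplying an entry by an element of $[T,U]$ does not change the class. This group is generated by elements $\tau\zeta\tau^{-1}\zeta^{-1}$, with $\tau\in T$ and $\zeta$ conjugate to some $z_j^{\pm1}$. Multiplying one tuple by $\zeta$ and the other by $\tau\zeta\tau^{-1}$ makes them equal.

Since the entries lie in $T$, the last property lets us change conjugators by elements of $U$ too. So on $T^J/{\approx}$ a conjugator matters only through its image in $G/TU=\pi$.

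*The Steinberg action.* Let $x_{jk}(g)$ act by
$$\nu_j\mapsto\nu_j\,\gamma\nu_k\gamma^{-1},$$
where $\gamma$ lifts $g$. Two such moves on the same entry commute, because $ab=b(b^{-1}ab)$ and $b\in T$. So $x_{jk}(\lambda)$ is defined for $\lambda\in Z\pi$ and is additive in $\lambda$. The other commuting Steinberg relations hold exactly. Substituting $\nu_k\delta\nu_l\delta^{-1}$ for $\nu_k$ in the displayed formula gives
$$x_{jk}(g)\,x_{kl}(g')=x_{kl}(g')\,x_{jl}(gg')\,x_{jk}(g).$$
Hence the Steinberg group on the index set $J$ acts on $T^J/{\approx}$.

Conjugations, inversions and permutations give an action of the monomial matrices with entries in $\pm\pi$. These normalize the $x_{jk}$ as they do elementary matrices. For inversion of $\nu_j$, this uses that a left factor can be moved to the right at the cost of conjugating it by $\nu_j\in T$. Thus the semidirect product of the two groups acts.

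Direct calculation shows that $w_{jk}(g)$ acts by
$$(\nu_j,\nu_k)\mapsto(\nu_j\gamma\nu_k\gamma^{-1}\nu_j^{-1},\ \gamma^{-1}\nu_j^{-1}\gamma).$$
This is the action of its monomial matrix. Also $w_{jk}(-g)=w_{jk}(g)^{-1}$. So every element of $\Omega$ on these indices acts as its matrix does.

*The element of $Wh_2$.* In the semidirect product write $\sigma=s\cdot\mu$, with $s$ in the Steinberg group and $\mu$ monomial. The matrix of $s$ is then $\mu^{-1}$, so it is both monomial and elementary.

Any such matrix is the image of an element of $\Omega$. Indeed, the image of $\Omega$ contains the signed transpositions and the matrices $\mathrm{diag}(u,u^{-1})$, which reduce it to $\mathrm{diag}(\pm g,1,\dots)$. Taking determinants over $Z[\pi^{ab}]$ shows that the sign is $+$ and $g\in[\pi,\pi]$. Commutators of matrices $\mathrm{diag}(u,u^{-1},1)$ and $\mathrm{diag}(u',1,u'^{-1})$ then produce it.

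Thus $s=\kappa\omega$, with $\kappa\in K_2(Z\pi)$ and $\omega\in\Omega$. If the class of $\kappa$ in $Wh_2(\pi)$ is zero, then $s\in\Omega$. This relation involves finitely many indices, which we included in $J$ at the outset. So $\sigma$ acts as its matrix, and $\sigma n\approx n$.

*Conclusion.* Modulo $U$ we have $\sigma n\equiv\sigma m=m'\equiv n'$. Also $\sigma n$, $n$ and $n'$ are congruent. By (6.2), $\sigma n$ and $n'$ differ by elements of $[T,U]$. Therefore $n\approx\sigma n\approx n'$. ∎

*Proof of Theorem 1.3.* Part (1) follows from 5.2, 6.1 and 6.2.

For (2), connected sum with the stated decomposition of $S^4$ is a 1,2-birth in the reference with no new disk. It adds the relator $1$ to both tuples. The sum can be made away from any given deformation, so we may first reduce to the pair given by 6.1.

Let $\kappa\in K_2(Z\pi)$ be associated to $\sigma$ as in 6.2. It is central in $St(Z\pi)$, so conjugating by signed permutations shows that it can be written using only new indices. Add that many relators $1$. Follow $\sigma$ by relator moves on these that spell $\kappa^{-1}$.

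The new moves leave the tuple unchanged and have identity matrix, and they make the associated element of $K_2$ trivial. The proof of 6.2 used the hypothesis on $Wh_2$ only for this element, so it now applies. ∎

## 7. The counterexample

Let $N=S^1\times RP^3$, with $\pi$ generated by $x$ of infinite order and $g$ of order 2. We use a torsion of the separating 3-manifold $Y=\partial M$. Its variation is computed from a Heegaard splitting, following the method of Turaev [T, II.1] and Massuyeau [M]. The deformations that change it come from Dennis–Stein symbols [DS].

### 7.1 The invariant

Put $S=F_2(x)[g]/(g^2-1)$, and let $S[\epsilon]$ be its extension with $\epsilon^2=0$. Both are local rings with residue field $F_2(x)$. A bar denotes the involution $x\mapsto x^{-1}$.

The manifold $N$ is acyclic over $S$. We consider decompositions in which $M$ is acyclic over $S$. Then $W$ is acyclic by duality, and $Y$ by the Mayer–Vietoris sequence. By 2.1, ambient 2-deformations preserve this condition.

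For $\chi\in H^1(Y;Z/2)$, represent a loop $p$ in $S[\epsilon]$ by its image in $\pi$ times $(1+\epsilon)^{\chi(p)}$. The resulting Reidemeister torsion $\tau(Y,\chi)$ is a unit of $S[\epsilon]$, defined up to elements of $\pi$ and powers of $1+\epsilon$.

A loop $p$ that is trivial in $\pi$ defines a 1-cycle $\langle p\rangle$ over $S$. Disjoint cycles have linking numbers in $S$, with $\mathrm{lk}(q,p)=\overline{\mathrm{lk}(p,q)}$. For loops trivial in $\pi$, put
$$\delta(p,q)=\chi(p)\langle q\rangle+\chi(q)\langle p\rangle.$$
The Fox vector of $[p,q]$ over $S[\epsilon]$ is $\epsilon\,\delta(p,q)$. Triple commutators of such loops have Fox vector zero.

**7.2 Lemma (Variation).** *An $M$-trivial double slide identifies $H^1(Y;Z/2)$ with $H^1(Y';Z/2)$, and*
$$\tau(Y',\chi)=\big(1+\epsilon(\zeta+\bar\zeta)\big)\,\tau(Y,\chi).$$
*Here $\zeta$ is the coefficient of $B^*$ in the unique 2-chain of $W$ over $S$ with boundary $\delta(\gamma,\alpha)$. The loop $\alpha$ is a meridian of $A$, and both $\alpha$ and $\gamma$ are based through $B$ and the first band.*

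*Proof.* A regular neighborhood of the two bands and the attaching circles of $A_0$ and $B$ is a handlebody of genus 3. Let $\Sigma$ be its boundary. Surgery along $A$ turns it into another handlebody $H\subset Y$, since $A$ is parallel to a boundary curve meeting a meridian disk once.

Let $a,b\subset\Sigma$ be a meridian and longitude of the summand containing $B$, and push $\gamma$ into $\Sigma$. These three curves generate $\pi_1H$, which therefore maps trivially to $\pi$. In $H$, the curve $a$ is homologous to $\alpha$. We choose $b$ homologous in $H$ to the attaching circle of $B$.

Dragging the $B$-summand around $\gamma$ is a diffeomorphism of the original handlebody. After twists about the disk that cuts off this summand, it takes the first band to the second. So $Y'$ is obtained by regluing $H$ by the resulting map $\phi$ of $\Sigma$.

The drag conjugates $a$ and $b$ by $\gamma$, and multiplies the meridian dual to $\gamma$ by $[a,b]^{\pm1}$. The twists contribute only triple commutators. Thus $\phi$ acts trivially on homology, which identifies the groups $H^1$ by restriction to the outside of $H$. For a loop $p$ in $\Sigma$, it changes the Fox vector by

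$$\epsilon\big((p\cdot\gamma)\,\delta(a,b)+(p\cdot a)\,\delta(b,\gamma)+(p\cdot b)\,\delta(\gamma,a)\big),\tag{7.1}$$

where dots denote intersection numbers modulo 2.

Choose a Heegaard splitting of $Y$ with $H$ a boundary summand of the upper handlebody. By [T, II.1], the torsion is a minor of the Fox matrix divided by $(h-1)(h'-1)$. Here $h,h'$ are the loops associated with the omitted row and column, chosen so that these factors are units. The omitted row is not one of the three rows of $H$, whose loops are trivial in $\pi$.

Regluing changes only those three rows, by (7.1). It therefore multiplies the torsion by $1+\epsilon t$, where $t$ is a trace. Explicitly, for each 2-cell $e$ of $H$, take a 2-chain bounded by the bracket in (7.1) for $p=\partial e$, and record its coefficient of $e$. Then $t$ is the sum of these coefficients. Each is a linking number with the core circle dual to $e$. Summing gives
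$$t=\mathrm{lk}(\delta(a,b),\gamma)+\mathrm{lk}(\delta(b,\gamma),a)+\mathrm{lk}(\delta(\gamma,a),b),$$
with the second entries pushed into $H$.

Since $H$ lifts to the $\pi$-cover, linking numbers of curves in $H$ depend, modulo $F_2$, only on their homology classes in $H$. Constants in $t$ do not matter, as the torsion is taken modulo $1+\epsilon$. So we may replace $a$ by $\alpha$, and symmetry of linking gives $t=\zeta+\bar\zeta$, where
$$\zeta=\mathrm{lk}(\delta(\gamma,\alpha),b)+\chi(b)\,\mathrm{lk}(\gamma,\alpha).$$

The curve $\alpha$ is the belt circle of $A$. Linking with it is the coefficient of $A$ in a bounding chain of $M$. This coefficient is zero for $\gamma$, which bounds in $M-A$. In the same way, linking with $b$ is the coefficient of $B^*$ in a bounding chain of $W$. ∎

**7.3 Corollary.** *The finite set $\{\tau(Y,\chi):\chi\in H^1(Y;Z/2)\}$ is invariant under two-sided deformation.*

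*Proof.* In a two-sided double slide, $\gamma$ bounds disks in both $M$ and $W$. These form a sphere on which the Mayer–Vietoris coboundary of $\chi$ takes the value $\chi(\gamma)$. Since $\pi_2N=0$, we have $\chi(\gamma)=0$. So $\delta(\gamma,\alpha)=\chi(\alpha)\langle\gamma\rangle$. This bounds in $W-B^*$, and hence $\zeta=0$. ∎

### 7.4 Proof of Theorem 1.4

*A first decomposition.* Take a reference with two 1-handles $x,g$. Take one disk whose word $c$ has boundary
$$r=x^2gx^{-2}g.$$
It exists by 4.1(1). Over $F_2(x)$ we have $\partial r/\partial g=x^2+1\ne0$ and $x-1\neq 0$. So $M$ is acyclic over $S$.

Let $\hat\pi$ be the central extension of $\pi$ by an element $\eta$ of order 2, with
$$g^2=1,\qquad xgx^{-1}=\eta g.$$
The group $H^2(N;Z/2)$ has basis $x^*g^*$ and $(g^*)^2$. The class of the extension is $\omega=x^*g^*$, which is Poincaré dual to $\mathrm{pt}\times RP^2$.

The relation $r$ holds in $\hat\pi$ and fails in $Z\times Z/4$. So the mod 2 cycle carried by the 2-cell of $M$ evaluates to $0$ on $\omega$ and to $1$ on $(g^*)^2$. It is therefore homologous to $RP^2$.

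Thus the dual of $\omega$ is carried by $M$, and $\omega$ vanishes on $W$. It follows that both $\pi_1M\to\pi$ and $\pi_1W\to\pi$ lift to $\hat\pi$. Fix lifts $\psi_M,\psi_W$. Their difference on $\pi_1Y$ is a class $\chi\in H^1(Y;Z/2)$.

*Changing the relators.* Apply 3.4(a) twice, adding generators and relators $t_1,t_2$. Call the resulting triple $(\mathcal H,c,m)$.

Every tuple congruent to $m$ is also killed by $\psi_W$, since $\psi_W(R)\subset\langle\eta\rangle$ is central. So the same two lifts define $\chi$ for all disk systems with this $c$. These classes correspond under the identifications in 7.2.

Write $\epsilon=1+\eta$ in $F_2\hat\pi$. The Fox matrix over $F_2\hat\pi$ of a congruent tuple $m'$ differs from that of $m$ by $\epsilon X$, where the rows of $X$ are 1-cycles over $F_2\pi$. Define $\zeta(m')$ as the sum over $j$ of the coefficient of $B_j^*$ in the $S$-chain bounded by the $j$th row of $X$.

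By 4.1(3), systems for $m$ and $m'$ are connected by isotopies and $M$-trivial double slides. Each slide multiplies one relator by a commutator of $\gamma$ and $\alpha^{\pm1}$. Since $\psi_M$ kills $\gamma$ and $\alpha$, this changes the corresponding row by $\epsilon\,\delta(\gamma,\alpha)$. Adding the contributions given by 7.2, we get

$$\tau(Y',\chi)=\big(1+\epsilon(\zeta(m')+\overline{\zeta(m')})\big)\,\tau(Y,\chi).\tag{7.2}$$

For odd $n>0$, put
$$a=(1-g)x^n,\qquad b=1+g.$$
In $Z\pi$ we have $ab=ba=0$, so the elementary matrices $e_{12}(a)$ and $e_{21}(b)$ commute. Realize their commutator by relator moves $\sigma_n$ on the relators $t_1,t_2$, with conjugators formed from fixed words in $Q$ lying over $x$ and $g$.

The matrix of $\sigma_n$ is the identity, so $m^{(n)}=\sigma_nm$ is congruent to $m$. Let $D_n$ be a decomposition with triple $(\mathcal H,c,m^{(n)})$, and let $Y_n$ be its separating 3-manifold.

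All the $D_n$ have the same dual spines. Their words $c$ agree, and the dual of this identification is the identity matrix, as at the end of 5.2. That matrix is induced by the 2-deformations $\sigma_n$.

*The torsions.* In $F_2\hat\pi$, whichever lifts of $x$ and $g$ the chosen words represent, we have
$$ba=0,\qquad ab=(1+g)(1+\eta g)x^n=\epsilon(1+g)x^n.$$
In characteristic 2 the elementary matrices are their own inverses. So the commutator is
$$\big(e_{12}(a)e_{21}(b)\big)^2=\begin{pmatrix}1+ab&a\\ b&1\end{pmatrix}^2=\begin{pmatrix}1+ab&0\\0&1\end{pmatrix}.$$
Thus $X$ has the single nonzero entry $(1+g)x^n$, in the row and column of $t_1$. The generator $t_1$ is the boundary of its own 2-cell, so $\zeta(m^{(n)})=(1+g)x^n$. By (7.2),
$$\tau(Y_n,\chi)=\big(1+\epsilon(1+g)(x^n+x^{-n})\big)\,\tau(Y,\chi).$$

These torsions are pairwise distinct modulo $\pi$ and $1+\epsilon$. By 7.3, each two-sided class accounts for only finitely many of them. So the $D_n$ lie in infinitely many two-sided classes. ∎
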